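\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\newtheorem{Rem}{Remark}
\newtheorem{ex}{Example}

\newcommand{\mf}{\mathfrak}
\newcommand{\ce}{\mf c}
\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\Z}{\mathcal Z}
\newcommand{\Hu}{H^\uparrow}
\newcommand{\tle}{\trianglelefteq}
\newcommand{\ntle}{\ntrianglelefteq}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\Exh}{Exh}

\title{Classification of simple density ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $g\colon\omega\to\omega\setminus\{0\}$ be nondecreasing and unbounded, with $n/g(n)\nrightarrow 0$. The sets $A\subseteq\omega$ with $\card(A\cap n)/g(n)\to0$ form the simple density ideal $\Z_g$. Kwela, Pop{\l}awski, Swaczyna and Tryba found $\ce$ many such ideals which are pairwise incomparable in the Kat\v{e}tov order.

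We determine this order completely. If $M_g(t)$ is the largest of the numbers $1$ and $n/g(n)$ for $g(n)\le t$, then $\Z_g\leq_K\Z_h$ if and only if $M_h(t)\le CM_g(Ct)$ for some $C$ and all $t$, and in this case even $\Z_g\leq_{RB}\Z_h$. The Kat\v{e}tov classes of simple density ideals form a distributive lattice, and every nontrivial interval of it contains a copy of $\mathcal P(\omega)/Fin$, hence an antichain of size $\ce$. Given fewer than $\min\{\mf d,\mf r\}$ classes other than the greatest one, such an antichain can be chosen incomparable with all of them, and this bound is exact. We also characterize the analytic P-ideals lying below a given simple density ideal which is not Erd\H{o}s-Ulam. Finally, isomorphic increasing-invariant ideals are equal, and each Kat\v{e}tov class contains either $1$ or $\ce$ isomorphism types of simple density ideals.
\end{abstract}

\maketitle

\section{Introduction}

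As usual, $n\in\omega$ is also the set of its predecessors, and $\card(A)$ is the cardinality of $A$. Ideals on $\omega$ are assumed to be proper and to contain the family $Fin$ of finite sets. For $A\subseteq\omega$ we write $u_A(n):=\card(A\cap n)$.

Balcerzak, Das, Filipczak and Swaczyna \cite{Den} associated with every function $g\colon\omega\to(0,\infty)$ such that $g(n)\to\infty$ and $n/g(n)\nrightarrow0$ the ideal
$$\Z_g:=\left\{A\subseteq\omega:\ \lim_{n\to\infty}\frac{u_A(n)}{g(n)}=0\right\}.$$
Following \cite{KPST}, these are called \emph{simple density ideals}. For $g(n)=n+1$ one gets the ideal $\Z$ of sets of asymptotic density zero. Let $\Hu$ be the set of those functions $g$ as above which are nondecreasing and integer-valued. We need two known facts. The second one is all that we use about Erd\H{o}s-Ulam ideals (EU ideals in short), and it may be taken as a definition here.

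\begin{prop}\label{known}
\begin{itemize}
\item[(a)] \textup{(\cite[Proposition 2.2]{Den})} Every simple density ideal equals $\Z_g$ for some $g\in\Hu$.
\item[(b)] \textup{(\cite[Proposition 1]{Kwela})} For $g\in\Hu$, the ideal $\Z_g$ is an EU ideal if and only if the sequence $(n/g(n))$ is bounded.\qed
\end{itemize}
\end{prop}

An ideal $\I$ is below $\J$ in the \emph{Kat\v{e}tov order}, $\I\leq_K\J$, if for some $f\colon\omega\to\omega$ we have $f^{-1}[A]\in\J$ for all $A\in\I$. We write $\I\leq_{KB}\J$ if $f$ can be chosen finite-to-one, and $\I\sqsubseteq\J$ if it can be chosen bijective. The \emph{Rudin-Blass order} $\I\leq_{RB}\J$ asks for a finite-to-one $f$ with $A\in\I\Leftrightarrow f^{-1}[A]\in\J$. If there is a bijection with the last property, the ideals are \emph{isomorphic}, $\I\cong\J$. A \emph{Kat\v{e}tov class} is a class of the relation ``$\I\leq_K\J$ and $\J\leq_K\I$''.

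Kwela, Pop{\l}awski, Swaczyna and Tryba constructed a $\leq_K$-antichain of $\ce$ simple density ideals and proved that $\Z_g\leq_K\Z$ for every $g$ (\cite[Theorems 3 and 4]{KPST}). Kwela \cite[Theorem 2]{Kwela} showed that $\Z\leq_K\Z_g$ exactly when $\Z_g$ is an EU ideal. Farah \cite{Farah} had shown earlier that all EU ideals are Rudin-Blass equivalent. More recently, \.Zuchowski \cite{Zuch} studied the class of ideals contained in a density ideal generated by measures of unbounded total mass, and proved that it has no $\leq_K$-maximal element. Sobota and \.Zuchowski \cite{SZ} proved that this class is Tukey equivalent to $(\omega^\omega,\leq^\star)$.

More is known about summable ideals. Copies of $\mathcal P(\omega)/Fin$ in the Kat\v{e}tov order were found in \cite{GM} and \cite{Mrozek}. He, Li and Zhang \cite{HLZ} proved that on tall summable ideals $\leq_K$ agrees with $\leq_{RB}$, and that Kat\v{e}tov equivalence of these ideals is Borel bireducible with the $\ell_\infty$ equivalence relation. Their results are the model for the corresponding statements below.

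Our aim is to decide, for arbitrary $g,h\in\Hu$, whether $\Z_g\leq_K\Z_h$. Put
$$M_g(t):=\max\left(\{1\}\cup\left\{\frac{n}{g(n)}:\ g(n)\le t\right\}\right).$$
The main result, Theorem \ref{main}, says that
$$\Z_g\leq_K\Z_h\ \Longleftrightarrow\ \Z_g\leq_{RB}\Z_h\ \Longleftrightarrow\ \exists_{C>0}\ \forall_{t\geq1}\ M_h(t)\le C\,M_g(Ct).$$
The three results from \cite{KPST} and \cite{Kwela} quoted above all follow from it.

In Section \ref{sinv} we attach to each $g\in\Hu$ an infinite set $T_g\subseteq\omega$ which encodes the growth of $M_g$. Section \ref{sanal} characterizes the analytic P-ideals which are Kat\v{e}tov below a given non-EU simple density ideal. Section \ref{smain} contains the main theorem. It identifies the Kat\v{e}tov order on simple density ideals with the order ``$u_S-u_T$ is bounded above'' on infinite sets $S,T\subseteq\omega$.

Section \ref{sorder} strengthens the antichain theorem of \cite{KPST} in two ways. An antichain of size $\ce$, and in fact a copy of $\mathcal P(\omega)/Fin$, exists between any two simple density ideals $\Z_g<_K\Z_h$. It can also be chosen incomparable with any fewer than $\min\{\mf d,\mf r\}$ given non-EU simple density ideals, and this cardinal is optimal.

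Section \ref{siso} deals with isomorphisms. We extend \cite[Theorem 6]{KPST}, the partial answer to \cite[Problem 5.8]{KT}, to arbitrary restrictions of two different increasing-invariant ideals. Then we count the isomorphism types in each Kat\v{e}tov class.

\section{Basic invariants of a weight function}\label{sinv}

We use the dyadic decomposition from \cite[Theorem 3.2]{Den} and \cite[Section 6]{KPST}. For a nondecreasing unbounded $g\colon\omega\to\omega\setminus\{0\}$ and $k\in\omega$ let
$$I^g_k:=\{n:\ 2^k\le g(n)<2^{k+1}\},\qquad \mu^g_k(A):=\frac{\card(A\cap I^g_k)}{2^k},\qquad a_g(k):=\mu^g_k(\omega).$$
The sets $I^g_k$ are consecutive finite intervals, possibly empty. Define also
$$p_g(k):=\max\{1,a_g(0),\ldots,a_g(k)\},\qquad s_g(k):=k+\lceil\log_2p_g(k)\rceil .$$
The sequence $s_g$ is strictly increasing. Its range will be denoted by $T_g$.

For every $A\subseteq\omega$ we have
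\begin{align}
\frac{u_A(n)}{g(n)}&\le\sum_{j\le k}2^{j-k}\mu^g_j(A)&&\text{for }n\in I^g_k,\label{e1}\\
\mu^g_k(A)&\le\frac{2(u_A(n)+1)}{g(n)}&&\text{for }n=\max I^g_k.\label{e2}
\end{align}
Taking $A=\omega$, we see that $g\in\Hu$ if and only if $a_g(k)\nrightarrow0$.

\begin{lem}\label{basic}
Let $g\in\Hu$.
\begin{itemize}
\item[(a)] $A\in\Z_g$ if and only if $\mu^g_k(A)\to0$.
\item[(b)] $M_g(2^k)\le2p_g(k)$ and $p_g(k)\le4M_g(2^{k+1})$ for all $k$.
\item[(c)] $\Z_g$ is an EU ideal $\Leftrightarrow$ $p_g$ is bounded $\Leftrightarrow$ $T_g$ is cofinite.
\end{itemize}
\end{lem}

\begin{proof}
Item (a) follows from \eqref{e1} and \eqref{e2}, and (b) follows from the same inequalities with $A=\omega$. For (c), use (b), Proposition \ref{known}(b) and the fact that $s_g(k)-k$ is the number of elements of $\omega\setminus T_g$ below $s_g(k)$.
\end{proof}

\begin{df}
For infinite $S,T\subseteq\omega$ we write $S\tle T$ if $\sup_n(u_S(n)-u_T(n))<\infty$.
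\end{df}

\begin{lem}\label{growth}
For $g,h\in\Hu$ the following are equivalent:
\begin{itemize}
\item[(i)] there is $C>0$ with $M_h(t)\le CM_g(Ct)$ for all $t\geq1$;
\item[(ii)] there is $c\in\omega$ with $p_h(k)\le2^cp_g(k+c)$ for all $k$;
\item[(iii)] $T_g\tle T_h$.
\end{itemize}
\end{lem}

\begin{proof}
All the functions involved are nondecreasing, so (i)$\Leftrightarrow$(ii) follows from Lemma \ref{basic}(b). The inequality in (ii) implies $s_h(k)\le s_g(k+c)$, which in turn implies the inequality in (ii) with $c+1$ in place of $c$. Since $s_g$ and $s_h$ enumerate $T_g$ and $T_h$, we have $s_h(k)\le s_g(k+c)$ for all $k$ if and only if $u_{T_g}(n)\le u_{T_h}(n)+c$ for all $n$.
\end{proof}

Every infinite set $S=\{s_0<s_1<\ldots\}$ occurs as an invariant. Indeed, cut $\omega$ into consecutive intervals of lengths $2^{s_0},2^{s_1},\ldots$ and let $g_S$ be equal to $2^k$ on the interval of length $2^{s_k}$. Then $a_{g_S}(k)=2^{s_k-k}$ is nondecreasing and at least $1$. Hence
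\begin{equation}\label{gS}
g_S\in\Hu\quad\text{and}\quad T_{g_S}=S.
\end{equation}

\section{Simple density ideals and analytic P-ideals}\label{sanal}

By a theorem of Solecki \cite{Solecki}, the analytic P-ideals are exactly the ideals of the form
$$\Exh(\varphi):=\{A\subseteq\omega:\ \lim_{n\to\infty}\varphi(A\setminus n)=0\},$$
where $\varphi$ is a lower semicontinuous submeasure on $\omega$, finite on finite sets. Such a submeasure is countably subadditive. By Lemma \ref{basic}(a), $\Z_g=\Exh(\sup_k\mu^g_k)$.

By a \emph{multiset} we mean a function $w\colon\omega\to\omega$ with finite support. We put $w(A):=\sum_{x\in A}w(x)$.

\begin{df}
Let $\varphi$ be as above and $\delta>0$. A set $A\subseteq\omega$ is \emph{$\delta$-small} if $\varphi(A)\le\delta$ or $\card(A)\le1$. For an integer $t\geq1$ let
$$K^\varphi_\delta(t):=\sup\{w(\omega):\ w\text{ is a multiset and }w(A)\le t\text{ for all $\delta$-small }A\}.$$
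\end{df}

This number may be infinite, and it can only grow when $\delta$ decreases. The next Lemma is proved by the usual exhaustion argument. Its point is that the exceptional set is bounded independently of $w(\omega)$.

\begin{lem}\label{prune}
Let $w$ be a multiset with $w(A)\le t$ for all $\delta$-small $A$. Then there is $W\subseteq\omega$ such that $w(W)\le2t$ and
$$w(A\setminus W)\le\frac{4t}{\delta}\,\varphi(A)\quad\text{whenever }\varphi(A)\le\delta.$$
\end{lem}

\begin{proof}
Take a maximal family $A_1,\ldots,A_r$ of pairwise disjoint nonempty subsets of the support of $w$ with $\varphi(A_i)\le\delta$ and $w(A_i)>\frac{4t}{\delta}\varphi(A_i)$. Let $W$ be its union. The displayed inequality holds by maximality.

Divide the sets $A_i$ into the least possible number $q$ of groups such that in each group the sum of the numbers $\varphi(A_i)$ is at most $\delta$. By minimality, this sum exceeds $\delta/2$ in all groups except at most one. Thus
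$$(q-1)\frac\delta2\le\sum_{i=1}^r\varphi(A_i)\le\frac{\delta\,w(W)}{4t}.$$
The union of each group is $\delta$-small. Therefore $w(W)\le qt\le t+w(W)/2$, that is, $w(W)\le2t$.
\end{proof}

\begin{thm}\label{analytic}
Let $\I=\Exh(\varphi)$ be an analytic P-ideal and $h\in\Hu$. Consider the conditions:
\begin{itemize}
\item[(i)] $\I\leq_{KB}\Z_h$;
\item[(ii)] $\I\leq_K\Z_h$;
\item[(iii)] there are $\delta>0$ and $c\in\omega$ such that $\card(I^h_k)\le K^\varphi_\delta(2^{k+c})$ for all $k$.
\end{itemize}
Then \textup{(i)$\Rightarrow$(ii)$\Rightarrow$(iii)}. If $\Z_h$ is not an EU ideal, all three are equivalent.
\end{thm}

\begin{proof}
The implication (i)$\Rightarrow$(ii) is trivial.

(ii)$\Rightarrow$(iii): Suppose first that for some $\delta>0$ infinitely many $x$ satisfy $\varphi(\{x\})>\delta$. A $\delta$-small set contains at most one such point, so $K^\varphi_\delta(1)=\infty$ and (iii) holds. We may therefore assume that $\varphi(\{x\})\to0$.

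Let $f$ witness (ii), and define multisets $w_k(x):=\card(f^{-1}[\{x\}]\cap I^h_k)$. Then $w_k(\omega)=\card(I^h_k)$, and $w_k(A)/2^k\to0$ for each $A\in\I$. We claim that for some $m\geq1$
\begin{equation}\label{loc}
w_k(A)\le m2^k\quad\text{for all }k\text{ and all }A\text{ with }\varphi(A)\le2^{-m}.
\end{equation}
Otherwise, for each $m\geq1$ there are $k_m$ and a set $A_m$ with $\varphi(A_m)\le2^{-m}$ and $w_{k_m}(A_m)>m2^{k_m}$. We can take $A_m$ finite, as $w_{k_m}$ has finite support. By countable subadditivity, $A:=\bigcup_mA_m$ belongs to $\Exh(\varphi)$. But the sequence $(w_k(A)/2^k)_k$ is unbounded, a contradiction.

Fix $m$ satisfying \eqref{loc} and put $\delta:=2^{-m}$. The set $F:=\{x:\varphi(\{x\})>\delta\}$ is finite, so $C:=\sup_kw_k(F)/2^k<\infty$. If $A$ is $\delta$-small, then $\varphi(A\setminus F)\le\delta$, and hence $w_k(A)\le(m+C)2^k$. Thus the multisets $w_k$ witness (iii) for any $c$ with $2^c\geq m+C$.

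(iii)$\Rightarrow$(i): Assume that $\Z_h$ is not an EU ideal, so $a_h$ is unbounded. For each $j$ choose a multiset $w_j$ with $w_j(\omega)\geq\card(I^h_j)$ and $w_j(A)\le2^{j+c}$ for all $\delta$-small $A$. Let $W_j$ be given by Lemma \ref{prune} for $w_j$ and $t=2^{j+c}$.

For $k\in\omega$ choose $j=j(k)\le k$ for which $a_h(j)$ is the largest possible, and put
$$m_k:=\left\lfloor\frac{a_h(j(k))}{2^{c+1}}\right\rfloor-2.$$
Then $m_k\to\infty$. Fix $k$ with $m_k\geq0$ and write $j=j(k)$. Let $v_k$ be the multiset equal to $0$ on $W_j\cup m_k$ and to $2^{k-j+1}w_j$ elsewhere. Singletons are $\delta$-small, so
$$w_j(W_j\cup m_k)\le(2+m_k)2^{j+c}\le\tfrac12\card(I^h_j).$$
It follows that
$$v_k(\omega)\geq2^{k-j}\card(I^h_j)=2^ka_h(j)\geq\card(I^h_k).$$
We can therefore define $f$ on $I^h_k$ so that every value $x$ is taken there at most $v_k(x)$ times. On the finitely many intervals $I^h_k$ with $m_k<0$ put $f=0$.

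Since $f\geq m_k$ on $I^h_k$, the function $f$ is finite-to-one. Let $A\in\I$. For almost all $k$ we have $\varphi(A\setminus m_k)\le\delta$, and then Lemma \ref{prune} gives
$$\mu^h_k(f^{-1}[A])\le\frac{v_k(A)}{2^k}=2^{1-j}w_j\big((A\setminus m_k)\setminus W_j\big)\le\frac{2^{c+3}}{\delta}\,\varphi(A\setminus m_k).$$
The right-hand side tends to $0$, so $f^{-1}[A]\in\Z_h$.
\end{proof}

\begin{Rem}
If $\Z_h$ is an EU ideal, condition (iii) always holds, because $K^\varphi_\delta(t)\geq t$. Analytic P-ideals below $\Z$ are the subject of the measure dichotomy of Hru\v{s}\'ak \cite{Hrusak}.
\end{Rem}

\begin{ex}
Let $\varphi(A)=\sum_{x\in A}1/(x+1)$, so that $\Exh(\varphi)$ is the summable ideal $\I_{1/n}$. The multiset $w(x)=\lfloor t/(x+1)\rfloor$ shows that $K^\varphi_1(t)\geq t\ln t-t$.

Conversely, let $w(A)\le t$ for all $\delta$-small $A$. Any $t+1$ points $x\geq(t+1)/\delta$ form a $\delta$-small set. Hence at most $t$ such points lie in the support of $w$, and their total weight is at most $t$. The remaining points are covered by $O(\log t)$ sets which are $\delta$-small. So $K^\varphi_\delta(t)=O(t\log t)$ for each fixed $\delta$.

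Thus (iii) says that $a_h(k)=O(k)$. By Lemma \ref{basic}(b), this means that $n/h(n)=O(\log h(n))$. For EU ideals $\Z_h$ we have $\I_{1/n}\subseteq\Z\subseteq\Z_h$. Therefore, for every $h\in\Hu$,
$$\I_{1/n}\leq_K\Z_h\ \Longleftrightarrow\ \liminf_{n\to\infty}\frac{h(n)\log n}{n}>0.$$
\end{ex}

\section{Comparing two simple density ideals}\label{smain}

To apply Theorem \ref{analytic} to $\I=\Z_g$ we need one estimate.

\begin{lem}\label{Kbound}
Let $g\in\Hu$, $\varphi=\sup_j\mu^g_j$ and $\delta=2^{-m}$, where $m\in\omega$. There is a constant $D\geq1$ such that $K^\varphi_\delta(2^k)\le D\,2^kp_g(k+m)$ for all $k$.
\end{lem}

\begin{proof}
Let $w$ be a multiset with $w(A)\le2^k$ for all $\delta$-small $A$. For $j\geq m$ let $A_j$ consist of $\min\{2^{j-m},\card(I^g_j)\}$ points of $I^g_j$ with the largest values of $w$. The union of the sets $A_j$ is $\delta$-small, so
$$\sum_{j\geq m}w(A_j)\le2^k.$$
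If $m\le j\le k+m$, then by the choice of $A_j$
$$w(I^g_j)\le\max\left\{1,\frac{\card(I^g_j)}{2^{j-m}}\right\}w(A_j)\le2^mp_g(k+m)\,w(A_j).$$
If $j>k+m$, then $w(I^g_j)=w(A_j)$. Indeed, otherwise $A_j$ would have $2^{j-m}>2^k$ points, each of weight at least $1$. Finally, each of the $N:=\card(\bigcup_{j<m}I^g_j)$ remaining points has weight at most $2^k$. Adding up, we get $w(\omega)\le(N+2^m)2^kp_g(k+m)$.
\end{proof}

\begin{thm}\label{main}
For $g,h\in\Hu$ the following are equivalent:
\begin{itemize}
\item[(i)] $\Z_g\leq_{RB}\Z_h$;
\item[(ii)] $\Z_g\leq_{KB}\Z_h$;
\item[(iii)] $\Z_g\leq_K\Z_h$;
\item[(iv)] there is $C>0$ such that $M_h(t)\le CM_g(Ct)$ for all $t\geq1$;
\item[(v)] $T_g\tle T_h$.
\end{itemize}
\end{thm}

\begin{proof}
Clearly (i)$\Rightarrow$(ii)$\Rightarrow$(iii). By Lemma \ref{growth}, each of (iv) and (v) is equivalent to the existence of $c\in\omega$ with
\begin{equation}\label{star}
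p_h(l)\le2^cp_g(l+c)\quad\text{for all }l.
\end{equation}

(iii)$\Rightarrow$\eqref{star}: Apply Theorem \ref{analytic} to $\varphi=\sup_j\mu^g_j$. Decreasing $\delta$, we may assume that $\delta=2^{-m}$. By Lemma \ref{Kbound},
$$a_h(l)\le2^{-l}K^\varphi_\delta(2^{l+c})\le D\,2^cp_g(l+c+m)\quad\text{for all }l.$$
The right-hand side is nondecreasing in $l$ and at least $1$, so it bounds $p_h(l)$ as well. This gives \eqref{star} with a larger constant.

\eqref{star}$\Rightarrow$(ii): We first find $e\in\omega$ and numbers $k(l)\le l+c$, defined for almost all $l$, such that $k(l)\to\infty$ and $a_h(l)\le2^ea_g(k(l))$.

If $p_g$ is unbounded, take $e=c$ and, for large $l$, choose $k(l)\le l+c$ with $a_g(k(l))=p_g(l+c)$. If $p_g$ is bounded, then $a_h$ is bounded by \eqref{star}. In this case fix $\eta>0$ such that $a_g(k)\geq\eta$ for infinitely many $k$. Let $k(l)$ be the largest such $k\le l$, and take $e$ with $2^e\eta\geq\sup_la_h(l)$.

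In both cases $r_l:=2^{l+c+e-k(l)}$ is an integer and $\card(I^h_l)\le r_l\card(I^g_{k(l)})$. Let $f_0$ map $I^h_l$ into $I^g_{k(l)}$, taking each value at most $r_l$ times. Put $f_0=0$ on the finitely many remaining points. Then $f_0$ is finite-to-one, and for almost all $l$
$$\mu^h_l(f_0^{-1}[A])\le2^{c+e}\mu^g_{k(l)}(A).$$
Hence $f_0$ witnesses (ii).

(ii)$\Rightarrow$(i): Let $f_0$ witness (ii). We alter it on a part of $\omega$ so that sets outside $\Z_g$ are detected too. Fix $d\in\omega$ such that $L:=\{l:a_h(l)\geq2^{-d}\}$ is infinite. Consider all pairs $(k,S)$ with $\emptyset\neq S\subseteq I^g_k$ and $\card(S)\le2^k$. Assign to them pairwise distinct numbers $l(k,S)\in L$ with $l(k,S)\geq k+d$.

For $l=l(k,S)$ choose $R_l\subseteq I^h_l$ with $2^{l-k-d}\card(S)$ elements. This is possible since $\card(I^h_l)\geq2^{l-d}$. Let $f$ map $R_l$ onto $S$, taking each value exactly $2^{l-k-d}$ times. Outside the sets $R_l$ put $f=f_0$. Each $k$ occurs in only finitely many pairs, so $f$ is finite-to-one. For $l=l(k,S)$ we have
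\begin{equation}\label{rb}
\mu^h_l(f^{-1}[A]\cap R_l)=2^{-d}\mu^g_k(A\cap S).
\end{equation}

If $A\in\Z_g$, the numbers \eqref{rb} tend to $0$ as $l\to\infty$. The rest of $f^{-1}[A]$ is contained in $f_0^{-1}[A]$, so $f^{-1}[A]\in\Z_h$.

If $A\notin\Z_g$, there is $\varepsilon\in(0,1]$ with $\mu^g_k(A)\geq\varepsilon$ for infinitely many $k$. For each such $k$ take $S\subseteq A\cap I^g_k$ with $\min\{2^k,\card(A\cap I^g_k)\}$ elements. By \eqref{rb}, $\mu^h_l(f^{-1}[A])\geq2^{-d}\varepsilon$ for infinitely many $l$, so $f^{-1}[A]\notin\Z_h$.
\end{proof}

\begin{cor}\label{lattice}
The map $\Z_g\mapsto T_g$ induces an isomorphism between the ordered set of Kat\v{e}tov classes of simple density ideals and the ordered set of $\tle$-classes of infinite subsets of $\omega$. This ordered set is a distributive lattice. Its greatest element consists of the EU simple density ideals.
\end{cor}

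\begin{proof}
The first claim follows from Theorem \ref{main} and \eqref{gS}. The functions $u_S$, for infinite $S$, form the set
$$U:=\{u\in\omega^\omega:\ u(0)=0,\ u\text{ is unbounded},\ u(n+1)-u(n)\in\{0,1\}\text{ for all }n\}.$$
This set is closed under pointwise maxima and minima of pairs, and these operations give suprema and infima with respect to $\tle$. Finally, $S\tle\omega$ for all $S$, while $\omega\tle S$ holds only for cofinite $S$. It remains to use Lemma \ref{basic}(c).
\end{proof}

\section{Ordered set of Kat\v{e}tov classes}\label{sorder}

Let $Q:=\{x\in\omega^\omega:\ x(j)\le j\text{ for all }j\}$. For $x,y\in Q$ write $x\leq_Qy$ if $\sup_j(x(j)-y(j))<\infty$. We show that this preorder can be found in every nontrivial interval.

\begin{thm}\label{interval}
Let $g,h\in\Hu$ be such that $\Z_g\leq_K\Z_h$ and $\Z_h\not\leq_K\Z_g$. There is a continuous map $x\mapsto g_x$ from $Q$ to $\Hu$ such that, for all $x,y\in Q$,
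$$\Z_g\leq_K\Z_{g_x}\leq_K\Z_h\qquad\text{and}\qquad\Z_{g_x}\leq_K\Z_{g_y}\Longleftrightarrow x\leq_Qy.$$
\end{thm}

\begin{proof}
Put $v:=u_{T_h}$ and $u:=\min\{u_{T_g},v\}$. By Theorem \ref{main}, $u-u_{T_g}$ is bounded, while $v-u$ is nonnegative and unbounded. Since $n-u(n)\geq v(n)-u(n)$, both $u(n)$ and $n-u(n)$ are nondecreasing and unbounded. So we can choose $n_0<n_1<\ldots$ with $v(n_j)\geq u(n_j)+j$ for all $j$ and
$$u(n_j)\geq u(n_{j-1})+j,\qquad n_j-u(n_j)\geq n_{j-1}-u(n_{j-1})+j\qquad\text{for }j\geq1.$$
For $i\le j$ define
$$z_{j,i}(n):=u(n_j)+i-\max\{0,n_j-n\}.$$
This function has increments in $\{0,1\}$, and the following hold.
\begin{itemize}
\item $z_{j,i}\le v$, because $z_{j,i}(n_j)\le v(n_j)$ and $v$ has increments in $\{0,1\}$.
\item If $n\geq n_{j+1}$, then $z_{j,i}(n)\le u(n_j)+j\le u(n)$.
\item If $j\geq1$ and $n\le n_{j-1}$, then $z_{j,i}(n)\le n-(n_{j-1}-u(n_{j-1}))\le u(n)$.
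\end{itemize}
For $x\in Q$ let
$$v_x(n):=\max\Big\{u(n),\ \sup_jz_{j,x(j)}(n)\Big\}.$$
By the above, $v_x(n)$ depends on finitely many coordinates of $x$, the function $v_x$ belongs to $U$, and
$$u\le v_x\le v,\qquad v_x(n_j)=u(n_j)+x(j).$$
If $x\le y+c$ for some $c\geq0$, then $v_x\le v_y+c$ by definition. Conversely, $v_x\le v_y+c$ gives $x\le y+c$ when evaluated at the points $n_j$. Let $S_x$ be the set with $u_{S_x}=v_x$. By Theorem \ref{main} and \eqref{gS}, the functions $g_x:=g_{S_x}$ are as required.
\end{proof}

\begin{cor}\label{anti}
Between any two simple density ideals $\Z_g<_K\Z_h$ there is a copy of $\mathcal P(\omega)/Fin$ consisting of simple density ideals. In particular, there is a $\leq_K$-antichain of size $\ce$ between them.
\end{cor}

\begin{proof}
For $X\subseteq\omega$ put $x_X(j)=j$ if $j\in X$, and $x_X(j)=0$ otherwise. Then $x_X\leq_Qx_Y$ if and only if $X\setminus Y$ is finite. An almost disjoint family of size $\ce$ gives the antichain.
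\end{proof}

Rosendal \cite{Rosendal} proved that every $K_\sigma$ equivalence relation on a Polish space is Borel reducible to the $K_\sigma$ relation $\sup_j|x(j)-y(j)|<\infty$ on $Q$. This yields the exact complexity of the classification.

\begin{cor}
The relation $\Z_g\leq_K\Z_h$ on $\Hu$ is Borel, and it is Borel bireducible with $\leq_Q$. Kat\v{e}tov equivalence of simple density ideals is Borel bireducible with the complete $K_\sigma$ equivalence relation.
\end{cor}

\begin{proof}
By Theorem \ref{main}, the Borel map $g\mapsto u_{T_g}\in Q$ is a reduction to $\leq_Q$. Theorem \ref{interval} gives a reduction in the other direction. The same maps reduce the associated equivalence relations.
\end{proof}

By \cite[Theorem 2]{KPST}, for any fewer than $\mf b$ simple density ideals there is an antichain of size $\ce$ with respect to inclusion whose members are incomparable with all of them. It is noted there that this fails for $\leq_K$, as $\Z$ is the greatest element. We now show that the greatest class is the only obstacle, and we find the exact cardinal.

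Recall that $\mf d$ is the least size of a dominating family in $(\omega^\omega,\leq^\star)$. A set $Y$ \emph{splits} $X$ if $X\cap Y$ and $X\setminus Y$ are infinite, and $\mf r$ is the least size of a family of infinite sets such that no single set splits all its members. We have $\mf b\le\min\{\mf d,\mf r\}$, and the inequality is strict in the Cohen model (see \cite{Blass}). The way in which these two cardinals are combined below is borrowed from the study of splitting of interval partitions (see \cite{KW} and \cite{Brendle}).

\begin{thm}\label{avoid}
\begin{itemize}
\item[(a)] Let $\A$ be a family of fewer than $\min\{\mf d,\mf r\}$ simple density ideals, none of which is an EU ideal. There are $\Z_g<_K\Z_h$ such that every ideal between them is $\leq_K$-incomparable with all members of $\A$. In particular, some $\leq_K$-antichain of $\ce$ simple density ideals consists of ideals incomparable with all members of $\A$.
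\item[(b)] There is a family of $\min\{\mf d,\mf r\}$ simple density ideals, none of which is an EU ideal, such that every simple density ideal is $\leq_K$-comparable with one of them.
\end{itemize}
\end{thm}

\begin{proof}
(a): We may assume that $\A\neq\emptyset$. Choose a generating function in $\Hu$ for each member of $\A$, and let $\mathcal S$ be the family of the invariants of these functions. By Lemma \ref{basic}(c), each $S\in\mathcal S$ is infinite and co-infinite. Let $F_S(n)$ be the least $m$ such that $S\cap m$ and $m\setminus S$ both have more than $2n$ elements. The function $F_S$ is nondecreasing.

Since $\card(\mathcal S)<\mf d$, there is an increasing $F\in\omega^\omega$ with $F(n)>n$ for all $n$ such that, for each $S\in\mathcal S$, we have $F(n)\geq F_S(F_S(n))$ for infinitely many $n$. Put $n_0=0$, $n_{i+1}=F(n_i)$ and
$$X_S:=\{i:\ n_{i+1}\geq F_S(n_i)\}.$$
Each $X_S$ is infinite. Indeed, let $n\in[n_i,n_{i+1})$ satisfy $F(n)\geq F_S(F_S(n))$. If $F_S(n)\le n_{i+1}$, then $i\in X_S$. Otherwise
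$$F_S(n_{i+1})\le F_S(F_S(n))\le F(n)\le n_{i+2},$$
and $i+1\in X_S$.

Using $\card(\mathcal S)<\mf r$ twice, we find a partition $\omega=Y_0\cup Y_1\cup Y_2$ in which every piece has infinite intersection with every $X_S$. Let
$$P:=\bigcup_{i\in Y_0}[n_i,n_{i+1}),\qquad R:=\bigcup_{i\in Y_0\cup Y_1}[n_i,n_{i+1}).$$
As $P\subseteq R$ and $R\setminus P$ is infinite, we have $P\tle R$ and $R\ntle P$. Fix $S\in\mathcal S$. For $i\in X_S\cap Y_0$,
$$u_P(n_{i+1})-u_S(n_{i+1})\geq(n_{i+1}-n_i)-(n_{i+1}-2n_i)=n_i,$$
so $P\ntle S$. For $i\in X_S\cap Y_2$,
$$u_S(n_{i+1})-u_R(n_{i+1})\geq2n_i-n_i=n_i,$$
so $S\ntle R$. By Theorem \ref{main}, no member of $\A$ is above $\Z_{g_P}$ or below $\Z_{g_R}$. Thus $g=g_P$ and $h=g_R$ are as required. The last claim follows from Corollary \ref{anti}.

(b): Call a set $X=\{x_0<x_1<\ldots\}$ \emph{sparse} if $x_k\geq2k+2$ for all $k$. Sparse sets are co-infinite, and every infinite set has a sparse subset. It suffices to find families of infinite, co-infinite sets, of sizes at most $\mf d$ and at most $\mf r$, such that every infinite $T$ is $\tle$-comparable with a member of each of them. By (a), the corresponding families of ideals cannot be smaller than $\min\{\mf d,\mf r\}$.

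Take $\mf d$ sparse sets whose increasing enumerations form a dominating family. If the enumeration of $X$ eventually dominates that of $T$, then $X\tle T$. This gives the first family.

Now take a family $\mathcal R$ of $\mf r$ sparse sets such that no set splits all of them. We check that $\{X,\omega\setminus X:X\in\mathcal R\}$ works. Given $T$, let $D:=\{n:u_T(n)\geq n/2\}$ and pick $X\in\mathcal R$ not split by $D$.
\begin{itemize}
\item If $X\setminus D$ is finite, then $u_T(x_k)\geq k+1$ for almost all $k$. Since $u_X(n)=k+1$ for $x_k<n\le x_{k+1}$, we get $u_X\leq^\star u_T$. So $X\tle T$.
\item If $X\cap D$ is finite, the same argument gives $u_X\leq^\star u_{\omega\setminus T}$, that is, $u_T\leq^\star u_{\omega\setminus X}$. So $T\tle\omega\setminus X$.\qedhere
\end{itemize}
\end{proof}

\section{Simple density ideals and isomorphisms}\label{siso}

Following \cite{Kwela} and \cite{KPST}, an ideal $\I$ is \emph{increasing-invariant} if $B\in\I$ and $u_C\le u_B$ imply $C\in\I$. All simple density ideals have this property. For $X\notin\I$ let $\I|X:=\{A\in\I:A\subseteq X\}$.

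By \cite[Theorem 6]{KPST}, if $\I$ is increasing-invariant and $\I|X\cong\I$, then the increasing enumeration of $X$ is an isomorphism. The next Lemma isolates the idea of that proof, in a form which applies to two different ideals.

\begin{lem}\label{select}
Let $f\colon\omega\to\omega$ be injective and $B\subseteq\omega$ infinite. There is $D\subseteq\omega$ with $u_{f[D]}\le u_B\le u_D$.
\end{lem}

\begin{proof}
Write $B=\{b_0<b_1<\ldots\}$. We choose pairwise distinct $d_i\le b_i$ so that the sets $E_i:=\{f(d_j):j<i\}$ satisfy $u_{E_i}\le u_B$. Then $D:=\{d_i:i\in\omega\}$ is as required.

Suppose that the points $d_j$, $j<i$, have been chosen. Let $m$ be the largest number not exceeding $b_i$ with $u_{E_i}(m)=u_B(m)$; note that $0$ satisfies this equality. At most $m$ points $x$ satisfy $f(x)<m$. The number of $j<i$ with $f(d_j)\geq m$ is
$$i-u_B(m)=\card(B\cap[m,b_i))\le b_i-m.$$
Hence among the $b_i+1$ numbers $0,\ldots,b_i$ there is a new point $d_i$ with $f(d_i)\geq m$.

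For $n\le m$ we have $u_{E_{i+1}}(n)=u_{E_i}(n)$. For $m<n\le b_i$ we have $u_{E_i}(n)<u_B(n)$ by the choice of $m$. For $n>b_i$ we have $u_B(n)\geq i+1=\card(E_{i+1})$. In all cases $u_{E_{i+1}}(n)\le u_B(n)$.
\end{proof}

\begin{thm}\label{rigid}
Let $\I$ and $\J$ be increasing-invariant ideals.
\begin{itemize}
\item[(a)] $\I\sqsubseteq\J$ if and only if $\I\subseteq\J$. In particular, $\I\cong\J$ if and only if $\I=\J$.
\item[(b)] If $X\notin\I$, $Y\notin\J$ and $\I|X\cong\J|Y$, then the increasing bijection from $X$ onto $Y$ is an isomorphism.
\end{itemize}
\end{thm}

\begin{proof}
(a): Let $f$ witness $\I\sqsubseteq\J$, and let $B\in\I$ be infinite. Take $D$ from Lemma \ref{select}. Then $f[D]\in\I$, since $\I$ is increasing-invariant. So $D=f^{-1}[f[D]]\in\J$, and $B\in\J$, since $\J$ is increasing-invariant. The converse is trivial.

(b): Let $e_X$ be the increasing enumeration of $X$ and $\I_X:=\{B:e_X[B]\in\I\}$. Define $e_Y$ and $\J_Y$ in the same way. As $u_{e_X[B]}=u_B\circ u_X$, the ideal $\I_X$ is increasing-invariant, and so is $\J_Y$. These ideals are isomorphic, hence equal by (a). This says that $e_Y\circ e_X^{-1}$ is an isomorphism.
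\end{proof}

Kwela \cite[Section 5]{Kwela} found a $\sqsubseteq$-antichain of size $\ce$ inside the greatest Kat\v{e}tov class of simple density ideals. We finish by determining the classes in which this happens. Call a set \emph{thick} if it contains arbitrarily long intervals.

\begin{thm}\label{dichotomy}
Let $g\in\Hu$.
\begin{itemize}
\item[(a)] If $T_g$ is not thick, then $\Z_g\leq_K\Z_h$ is equivalent to $\Z_g\subseteq\Z_h$ for all $h\in\Hu$, and $\Z_g$ is the only simple density ideal in its Kat\v{e}tov class.
\item[(b)] If $T_g$ is thick, the Kat\v{e}tov class of $\Z_g$ contains $\ce$ many pairwise $\sqsubseteq$-incomparable, hence non-isomorphic, simple density ideals.
\end{itemize}
\end{thm}

\begin{proof}
(a): Choose $L\geq1$ such that $T_g$ contains no $L+1$ consecutive integers. For every $k$ we have $s_g(k+L)>s_g(k)+L$, and so $p_g(k+L)>p_g(k)$. Hence $a_g(j)>p_g(k)$ for some $j$ with $k<j\le k+L$. Writing $N_g(k):=\card\{n:g(n)<2^{k+1}\}$, we obtain
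$$N_g(k+L)\geq2^ja_g(j)\geq2^{k+1}p_g(k).$$
Suppose that $\Z_g\leq_K\Z_h$, and take $c$ as in \eqref{star}. Then
$$N_h(k)=\sum_{j\le k}2^ja_h(j)\le2^{k+1}p_h(k)\le2^{k+c+1}p_g(k+c)\le N_g(k+c+L).$$
Both functions are nondecreasing, so $h(n)<2^{k+1}$ implies $g(n)<2^{k+c+L+1}$. Thus $g\le2^{c+L+1}h$, and $\Z_g\subseteq\Z_h$. The converse is trivial.

If moreover $\Z_h\leq_K\Z_g$, then $|u_{T_g}-u_{T_h}|$ is bounded by some $C$. An interval contained in $T_h$ then has at most $2C$ points outside $T_g$, so $T_h$ is not thick either. By symmetry, $\Z_h=\Z_g$.

(b): By Theorem \ref{main} and \eqref{gS} we may assume that $g=g_S$ for a thick set $S$. Then $a_g=p_g$, and there are numbers $k_i$ with $k_{i+1}>k_i+i+1$ such that $a_g$ is constant on each interval $[k_i,k_i+i+1]$. For $X\subseteq\omega$ define
$$h_X(n):=\begin{cases}2^{k_i+i+1}&\text{if }n\in I^g_k\text{ for some }i\in X\text{ and }k_i<k\le k_i+i+1,\\ g(n)&\text{otherwise.}\end{cases}$$
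This function is nondecreasing. For $i\in X$, the sequence $a_{h_X}$ vanishes strictly between $k_i$ and $k_i+i+1$, and
$$a_g(k_i)\le a_{h_X}(k_i+i+1)\le2a_g(k_i).$$
At all other places, including the points $k_i$, it agrees with $a_g$. Hence $h_X\in\Hu$ and $p_g\le p_{h_X}\le2p_g$. By Theorem \ref{main}, $\Z_{h_X}$ is in the Kat\v{e}tov class of $\Z_g$.

Choose $B_i\subseteq I^g_{k_i+1}$ with $2^{k_i+1}$ elements. If $i\in X$, then $B_i$ lies in $I^{h_X}_{k_i+i+1}$, where it has measure $2^{-i}$. If $i\notin X$, it lies in $I^{h_X}_{k_i+1}$, where it has measure $1$. So whenever $X\setminus Y$ is infinite, Lemma \ref{basic}(a) gives
$$\bigcup_{i\in X\setminus Y}B_i\in\Z_{h_X}\setminus\Z_{h_Y}.$$
By Theorem \ref{rigid}(a), $\Z_{h_X}\not\sqsubseteq\Z_{h_Y}$. It remains to let $X$ range over an almost disjoint family of size $\ce$.
\end{proof}

\end{document}
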